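\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\fsl}{\mathfrak{sl}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\title{Commutators from a hyperplane of matrices:\\ a short proof for all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be a field and $\calH$ be a linear hyperplane of $\Mat_n(\K)$, where $n\geq 3$.
De Seguins Pazzis has shown that, if $\K$ has at least four elements, each matrix with trace zero
is the commutator of two elements of $\calH$. We give a short, self-contained proof of this theorem.
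The proof also covers the fields with two and three elements.
\end{abstract}

\noindent
\emph{AMS Classification:} 15A24, 15A30

\vskip 2mm
\noindent
\emph{Keywords:} commutator; trace; hyperplane; cyclic matrix

\section{Introduction}

\subsection{The problem}

Throughout, $\K$ is any field, $\Mat_n(\K)$ is the algebra of $n\times n$ matrices over $\K$, and $\fsl_n(\K)$ is the kernel
of the trace on $\Mat_n(\K)$. The elements of $\fsl_n(\K)$ are exactly the commutators $[X,Y]:=XY-YX$. This is due to
Shoda \cite{Shoda} in characteristic $0$ and to Albert and Muckenhoupt \cite{AM} in general. The same is true over the
integers \cite{LR} and over all principal ideal rings \cite{St1}.

One may ask whether a linear condition can be imposed on $X$ and $Y$. For $n\geq 3$, Thompson \cite{Thompson} showed that both
can be taken with trace zero, and de Seguins Pazzis replaced the trace with an arbitrary linear form:

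\begin{theo}[de Seguins Pazzis, Theorem 4 of \cite{dSP}]\label{known}
Let $\calH$ be a linear hyperplane of $\Mat_n(\K)$, where $n\geq 3$ and $\#\K\geq 4$.
Each $A\in\fsl_n(\K)$ equals $[X,Y]$ for some $X$ and $Y$ in $\calH$.
\end{theo}

The proof in \cite{dSP} is the only earlier one that we know of. It uses Hessenberg forms and polynomial identities, with a separate
argument for $\#\K=4$, to reach a situation where the classification of locally linearly dependent triples of operators applies.
It then calls on Thompson's theorem, and ends with a case-by-case study of a family of $3\times 3$ matrices.
For the particular hyperplane $\fsl_n(\K)$, a short proof was later found by Stasinski \cite{St2}.

\subsection{Main result}

We shall prove Theorem \ref{known} with no restriction on the field:

\begin{theo}\label{main}
Let $\K$ be any field and $\calH$ be a linear hyperplane of $\Mat_n(\K)$, where $n\geq 3$.
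Each $A\in\fsl_n(\K)$ equals $[X,Y]$ for some $X$ and $Y$ in $\calH$.
\end{theo}

The condition $n\geq 3$ is needed, by Proposition 5 of \cite{dSP}.

Our proof uses none of the tools listed above, and it does not assume the theorems of Albert--Muckenhoupt and Thompson.
We select one vector $v$ and look for $X$ among the matrices that annihilate $v$. Once the action of $X$ on $\K^n/\K v$ is chosen,
the remaining equations are linear. This device comes from Stasinski \cite[Sections 3 and 4]{St2},
who uses it in transposed form, with the companion matrix of a polynomial $t^{n-1}-c$.
What we add is a way of adapting the vector $v$, and the action on the quotient, to an arbitrary hyperplane.

\subsection{Additional definitions and notation}

\begin{itemize}
\item Vectors are columns and linear forms are rows. In every dimension, $e_1,e_2,\dots$ are the canonical basis vectors
and the $E_{i,j}$ are the matrix units.

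\item Orthogonality is taken for the non-degenerate form $(M,N)\mapsto\tr(MN)$. Thus every hyperplane of $\Mat_n(\K)$ is
$\calH=\{B\}^\bot$ for some $B\neq 0$. We write $[\calH,\calH]$ for the \emph{set} of all $[X,Y]$ with $X,Y\in\calH$.

\item We call $Q\in\Mat_m(\K)$ \textbf{cyclic} if $I_m,Q,\dots,Q^{m-1}$ are linearly independent. Classically, the centralizer of $Q$ is
then $\K[Q]$. A vector $x$ is \textbf{cyclic for $Q$} if $(x,Qx,\dots,Q^{m-1}x)$ is a basis of $\K^m$; this forces $Q$ to be cyclic.

\item The matrices $J_m$ and $C_m$ of $\Mat_m(\K)$ are defined by
$$J_m:\ e_m\mapsto e_{m-1}\mapsto\cdots\mapsto e_1\mapsto 0,
\qquad C_m:\ e_1\mapsto e_2\mapsto\cdots\mapsto e_m\mapsto e_1.$$
\end{itemize}

We shall twice use the fact that a vector space, over any field, is never the union of two proper subspaces.

\section{Proof of the main theorem}

\subsection{Proof strategy}

Let $A\in\fsl_n(\K)$ and $\calH=\{B\}^\bot$. We rely on three elementary principles. Apart from transposition,
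they are those of \cite[Section 2.1]{dSP}, and the first one rests on the criterion of Laffey and Reams \cite{LR}.
We include their proofs.

\begin{enumerate}[(1)]
\item \emph{Suppose that $X$ is cyclic, that $\tr(AX^k)=0$ for all $k\geq 1$, that $\tr(BX)=0$, and that
$\tr(BZ)\neq 0$ for some $Z\in\K[X]$. Then $A\in[\calH,\calH]$.}

Indeed, the map $Y\mapsto[X,Y]$ has kernel $\K[X]$, and its range lies in $\K[X]^\bot$ because $\tr(M[X,Y])=\tr([M,X]Y)$.
By dimension, the range equals $\K[X]^\bot$. Hence $A=[X,Y]$ for some $Y$. Adding a suitable multiple of $Z$ to $Y$
brings $Y$ into $\calH$ without changing $[X,Y]$.

\item \emph{If $A=[X,Y]$, then $\tr(AX)=\tr(AY)=0$.} This follows from the same trace identity.
In particular, replacing $B$ with $B-\lambda A$, where $\lambda\in\K$, does not change the problem.

\item \emph{One may conjugate $A$ and $B$ by the same matrix, or transpose them both.}
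Indeed, both operations preserve the trace form, conjugation preserves brackets, and $[X,Y]^T=[Y^T,X^T]$.
\end{enumerate}

The essential situation is the one where $\tr B=0$, $B\notin\K A$ and $\rk A\geq 2$.
There is then a vector $v$ for which $Av$ and $Bv$ are linearly independent (Section \ref{secreduction}).
Either $Av\in\K v$, or $v$ and $Av$ span a plane that contains $Bv$, or $v,Av,Bv$ are linearly independent.
Sections \ref{seceigen} to \ref{secfree} construct a matrix $X$ as in principle (1) in each of these three cases.

\subsection{The basic lemma}

We always split matrices $A$ and $B$ of $\Mat_n(\K)$ as
$$A=\begin{bmatrix} * & * \\ a & A'\end{bmatrix},\qquad B=\begin{bmatrix} * & * \\ b & B'\end{bmatrix},$$
with $a,b\in\K^{n-1}$ and $A',B'\in\Mat_{n-1}(\K)$. Given a row $\xi$ of length $n-1$ and $Q\in\Mat_{n-1}(\K)$, put
$$X=X(\xi,Q):=\begin{bmatrix} 0 & \xi \\ 0 & Q\end{bmatrix},\qquad\text{so that}\qquad
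X^k=\begin{bmatrix} 0 & \xi Q^{k-1} \\ 0 & Q^k\end{bmatrix}\quad(k\geq 1).$$
Hence, for all $k\geq 1$,
\begin{equation}\label{traces}
\tr(AX^k)=\xi Q^{k-1}a+\tr(A'Q^k),\qquad \tr(BX^k)=\xi Q^{k-1}b+\tr(B'Q^k).\tag{$*$}
\end{equation}
The next lemma is Stasinski's computation, carried out for an arbitrary cyclic block $Q$.

\begin{lemma}\label{basic}
Let $n\geq 2$ and let $Q\in\Mat_{n-1}(\K)$ be cyclic.
\begin{enumerate}[(a)]
\item If $\Ker Q\cap\Ker\xi=\{0\}$, in particular if $Q$ is invertible, then $X(\xi,Q)$ is cyclic.
\item Let $A\in\Mat_n(\K)$, with any trace. If $a$ is cyclic for $Q$, then there is a row $\xi$ such that
$\tr\bigl(A\,X(\xi,Q)^k\bigr)=0$ for all $k\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $p(X)=0$ for a non-zero polynomial $p$ of degree less than $n$. The upper-left entry gives $p(0)=0$, so $p(t)=t\,q(t)$.
The other blocks give $\xi\,q(Q)=0$ and $Q\,q(Q)=0$, whence $q(Q)=0$. As $q\neq 0$ and $\deg q<n-1$, this is impossible.

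(b) The values of $\xi$ on the basis $(a,Qa,\dots,Q^{n-2}a)$ can be chosen freely. By \eqref{traces}, we can thus arrange that
$\tr(AX^k)=0$ for $1\leq k\leq n-1$. As $X$ is singular, the Cayley--Hamilton theorem shows that its higher powers lie in
$\Vect(X,\dots,X^{n-1})$.
\end{proof}

\emph{In Sections \ref{secreduction} to \ref{secfree}, we assume that $n\geq 3$, that $A$ and $B$ belong to $\fsl_n(\K)$ and that
$B\notin\K A$. We set $\calH:=\{B\}^\bot$.}

\subsection{Reduction to the case when $Av,Bv$ are linearly independent for some $v$}\label{secreduction}

\begin{lemma}\label{rankone}
If $\rk A\leq 1$, then $A\in[\calH,\calH]$.
\end{lemma}

\begin{proof}
Write $A=u\psi$ for a column $u$ and a row $\psi$, so that $\psi u=\tr A=0$. As $\dim\Ker(\psi B)\geq 2$, there is a vector $w\notin\K Bu$
with $\psi Bw=0$. Choose a row $\theta$ with $\theta Bu=0$ and $\theta w=1$. Then $u\theta$ and $w\psi$ belong to $\calH$, and
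$[u\theta,w\psi]=u\psi=A$.
\end{proof}

The first statement below is a well-known fact on locally linearly dependent operators (see \cite{BS} for that topic).

\begin{lemma}\label{vector}
If $\rk A\geq 2$, then $Av$ and $Bv$ are linearly independent for some $v\in\K^n$.
If in addition $n=3$ and $A$ is nilpotent, one can also require $A^2v\neq 0$.
\end{lemma}

\begin{proof}
If the first statement fails, then for each $x\notin\Ker A$ we have $Bx=\lambda_xAx$ for a unique scalar $\lambda_x$.
When $Ax$ and $Ay$ are independent, we find $\lambda_x=\lambda_{x+y}=\lambda_y$. When they are non-zero and proportional, both are
independent of some $Az$, and $\lambda_x=\lambda_z=\lambda_y$. So $\lambda_x$ is constant. The vectors outside $\Ker A$ span $\K^n$,
and hence $B\in\K A$, a contradiction.

For the second statement, we may take $A=J_3$. If it fails, then $Bx\in\K Ax$ whenever the third coordinate of $x$ is $1$.
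After subtracting a multiple of $A$ from $B$, we have $Be_3=0$. Taking $x=e_3+e_1$, $x=e_3+e_2$ and $x=e_3+e_2+e_1$ gives
$$Be_1\in\K e_2,\qquad Be_2\in\K(e_1+e_2),\qquad Be_1+Be_2\in\K(e_1+e_2).$$
Thus $Be_1=0$, and then $\tr B=0$ forces $Be_2=0$. Again this contradicts $B\notin\K A$.
\end{proof}

\subsection{The case when $Av\in\K v$}\label{seceigen}

\begin{lemma}\label{eigen}
Assume that some eigenvector $v$ of $A$ is not an eigenvector of $B$. If $n=3$, assume also that $A$ is not nilpotent.
Then $A\in[\calH,\calH]$.
\end{lemma}

\begin{proof}
In a basis that starts with $v$, we have $a=0$ and $b\neq 0$. We shall find $Q\in\Mat_{n-1}(\K)$ such that
$$\tr(A'Q^k)=0\ \text{ for all $k\geq 1$},\qquad\text{and}\qquad b,\,Qb\ \text{ are linearly independent.}$$
We can then choose $\xi$ with
$$\xi b=-\tr(B'Q)\qquad\text{and}\qquad \xi Qb=1-\tr(B'Q^2).$$
By \eqref{traces}, the matrix $X:=X(\xi,Q)$ satisfies $\tr(AX^k)=0$ for all $k\geq 1$, as well as $\tr(BX)=0$ and $\tr(BX^2)=1$.
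Principle (1) will conclude the proof, provided that $X$ is cyclic.

\vskip 2mm
\noindent\textbf{Case 1.} $n=3$.\\
The matrix $A'$ is not nilpotent: otherwise $A$, whose diagonal blocks are $-\tr A'$ and $A'$, would be nilpotent too.
There is a vector $w\notin\K b$ such that $b\notin\K A'w$. Indeed, if $\im A'\not\subset\K b$, take $w$ outside the proper subspaces
$\K b$ and $\{x: A'x\in\K b\}$. If $\im A'\subset\K b$, then $A'b\neq 0$ as $A'$ is not nilpotent, and any non-zero $w\in\Ker A'$ will do.

Choose a row $\theta$ with $\theta b=1$ and $\theta A'w=0$, and put $Q:=w\theta$. Then $Qb=w$, $\tr(A'Q)=0$, and $Q^k\in\K Q$ for all $k\geq 1$.
So $Q$ is as required. The form $M\mapsto\tr(BM)$ vanishes at $I_3$ and $X$ but not at $X^2$. Hence $X^2\notin\Vect(I_3,X)$, and $X$ is cyclic.

\vskip 2mm
\noindent\textbf{Case 2.} $n\geq 4$.\\
It suffices to find a cyclic $Q$ with $\tr(A'Q^k)=0$ for all $k\geq 1$, whose kernel is a line $\K w$ such that $w,b,Qb$ are independent.
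For then we can impose $\xi w=1$ as well, and $X$ is cyclic by Lemma \ref{basic}(a).

If $A'$ is scalar, take $Q$ represented by $J_{n-1}$ in a basis that ends with $b$.

Assume that $A'$ is not scalar. Then some vector $w\notin\K b$ is not an eigenvector of $A'$. Otherwise $A'$ would act as a scalar on each
hyperplane of $\K^{n-1}$ that avoids $b$; two distinct such hyperplanes span $\K^{n-1}$ and have a non-zero intersection, so $A'$ would be scalar.
Choose a basis $(w,f_1,\dots,f_{n-2})$ of $\K^{n-1}$ with $f_1=A'w$, and with $f_2=b$ if $b\notin\Vect(w,f_1)$.
Modulo $w$, the vector $b$ is a non-zero multiple of $f_1$ or of $f_2$.

Working in that basis, apply Lemma \ref{basic} in size $n-1$ to the matrix $A'$ and the invertible block $C_{n-2}$.
It yields a cyclic $Q$, represented by $X(\eta,C_{n-2})$ for some row $\eta$, such that $\tr(A'Q^k)=0$ for all $k\geq 1$.
The kernel of $Q$ is $\K w$, and modulo $w$ it permutes $f_1,\dots,f_{n-2}$ cyclically. As $n-2\geq 2$, the vectors $w,b,Qb$ are independent.
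\end{proof}

\subsection{The case when $Bv\in\Vect(v,Av)$}\label{secplane}

For $B=I_n$, the next argument is essentially Stasinski's proof of Thompson's theorem for non-scalar matrices.

\begin{lemma}\label{plane}
Assume that $v$ and $Av$ are linearly independent, and that $Bv=\beta v+\gamma Av$ with $\beta\neq 0$. Then $A\in[\calH,\calH]$.
\end{lemma}

\begin{proof}
By principle (2), we may assume that $\gamma=0$. In a basis that starts with $v,Av$, we have $a=e_1$, $b=0$ and $\tr B'=-\beta\neq 0$.
Some diagonal entry of $B'$ is therefore non-zero, say the $i$-th one, and we can choose $\lambda\in\K$ so that
$$Q:=C_{n-1}+\lambda E_{i,i}\qquad\text{satisfies}\qquad\tr(B'Q)=0.$$
As $n-1\geq 2$, one obtains $Q$ from $C_{n-1}$ by adding to the $i$-th column a multiple of another column, so $Q$ is invertible.
Moreover $Qe_j\in e_{j+1}+\K e_j$ for $j<n-1$, so $e_1$ is cyclic for $Q$.

Lemma \ref{basic} now gives a cyclic matrix $X=X(\xi,Q)$ with $\tr(AX^k)=0$ for all $k\geq 1$, and \eqref{traces} gives $\tr(BX)=\tr(B'Q)=0$.
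If $p$ is the characteristic polynomial of $Q$, then
$$p(X)=\begin{bmatrix} p(0) & * \\ 0 & 0\end{bmatrix},\qquad\text{whence}\qquad\tr\bigl(B\,p(X)\bigr)=\beta\,p(0)\neq 0.$$
Principle (1) applies.
\end{proof}

\subsection{The case when $v,Av,Bv$ are linearly independent}\label{secfree}

As in Section 2.2 of \cite{dSP}, we use a strictly upper-triangular matrix, with one entry reserved for the condition $X\in\calH$.

\begin{lemma}\label{free}
Assume that $v,Av,Bv$ are linearly independent. If $n=3$ and $A$ is nilpotent, assume also that $A^2v\neq 0$. Then $A\in[\calH,\calH]$.
\end{lemma}

\begin{proof}
Choose a row $\varphi$ with $\varphi v=\varphi Av=0$ and $\varphi Bv=1$, and put $W:=\Ker\varphi$.

\vskip 2mm
\noindent\textbf{Case 1.} $W$ is stable under $A$.\\
Then $\varphi^T$ is an eigenvector of $A^T$. It is not an eigenvector of $B^T$, because $\varphi v=0\neq\varphi Bv$.
If $n=3$, then $A$ is not nilpotent, for otherwise $A^2$ would vanish on the stable plane $W$, which contains $v$.
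So Lemma \ref{eigen} applies to $(A^T,B^T)$, and we conclude by principle (3).

\vskip 2mm
\noindent\textbf{Case 2.} $W$ is not stable under $A$, that is, $\varphi A$ does not vanish on $W$.\\
Then $W$ has a basis $(f_1,\dots,f_{n-1})$ with $f_1=v$, $f_{n-1}=Av$ and $\varphi Af_2\neq 0$.
If $n=3$, the basis $(v,Av)$ works, since $\varphi Av=0$. If $n\geq 4$, take $f_2$ in $W$ outside the proper subspaces
$\Vect(v,Av)$ and $W\cap\Ker(\varphi A)$, and complete the basis.

We work in the basis $(f_1,\dots,f_{n-1},Bv)$ of $\K^n$, whose last coordinate form is $\varphi$. Thus $a=e_{n-2}$, $b=e_{n-1}$, and the
lower-left entry of $A'$ is $\varphi Af_2$. Put $Q:=J_{n-1}$, and define $\xi=(\xi_1,\dots,\xi_{n-1})$ by
$$\xi_{n-1-k}:=-\tr(A'Q^k)\quad(1\leq k\leq n-2),\qquad \xi_{n-1}:=-\tr(B'Q).$$
By \eqref{traces}, the matrix $X:=X(\xi,Q)$ satisfies $\tr(BX)=0$, and $\tr(AX^k)=0$ for $1\leq k\leq n-2$.
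The latter equality also holds for $k\geq n-1$, since then $Q^{k-1}a=0$ and $Q^k=0$.
Finally $Q^{n-2}=E_{1,n-1}$, so that $\xi_1=-\varphi Af_2\neq 0$. Hence $X$ is cyclic by Lemma \ref{basic}(a), and
\eqref{traces} gives $\tr(BX^{n-1})=\xi_1\neq 0$. Principle (1) applies.
\end{proof}

\subsection{Conclusion}

Let $n\geq 3$, $A\in\fsl_n(\K)$ and $\calH=\{B\}^\bot$ with $B\neq 0$.

Suppose first that $\tr B=0$ and $B\notin\K A$. By Lemma \ref{rankone}, we may assume that $\rk A\geq 2$. Let $v$ be given by Lemma \ref{vector}.
\begin{itemize}
\item If $Av\in\K v$, then $A$ is not nilpotent since $Av\neq 0$, and $Bv\notin\K Av=\K v$. Lemma \ref{eigen} applies.
\item If $Av\notin\K v$ and $Bv\in\Vect(v,Av)$, then Lemma \ref{plane} applies, since $Bv\notin\K Av$.
\item Otherwise, Lemma \ref{free} applies.
\end{itemize}
In each case, $A\in[\calH,\calH]$.

Since $\fsl_n(\K)\neq\K A$, a matrix $B$ of the above kind exists. In particular, we have shown that $A=[X,Y]$ for some $X$ and $Y$ in $\Mat_n(\K)$.
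This settles the remaining hyperplanes. If $B\in\K A$, then $X$ and $Y$ lie in $\calH$ by principle (2).
If $\tr B\neq 0$, then $I_n\notin\calH$, and adding suitable scalar matrices to $X$ and $Y$ brings them into $\calH$ without changing
their commutator. Theorem \ref{main} is proved, and with it Theorem \ref{known}.

\end{document}
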